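# Higher order dual varieties have the expected dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\ge2$. We prove that, in every dimension, the $k$-th Veronese variety is the only smooth $k$-jet spanned projective variety whose $k$-th dual variety has less than the expected dimension. This was known for surfaces, and for toric threefolds when $k=2$. More generally, we bound the $k$-th dual defect by the dimension of the singular and inflectional locus plus one. For smooth $k$-jet spanned toric varieties we determine the degree of the $k$-th dual variety, show that it increases strictly with the polytope, and prove a sharp lower bound for it.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P^m$ be an irreducible nondegenerate projective variety of dimension $n\ge1$. Put $L=\mathcal O_X(1)$, and let $V\subset H^0(X,L)$ be the space of linear forms. The space $\mathbb P(V)$ of lines in $V$ is the dual projective space. On the smooth locus of $X$, the bundle $J=J_k(L)$ of $k$-jets has rank
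$$R=\binom{n+k}{k}.$$

Let $X^\circ$ be the open set of smooth points $x$ at which the jet map $j_k\colon V\to J_x$ is surjective, and put $\Sigma=X\setminus X^\circ$. We call $X$ *generically $k$-jet spanned* if $X^\circ\neq\emptyset$, and we assume this throughout. A smooth $X$ is *$k$-jet spanned* if $\Sigma=\emptyset$.

Consider the projection
$$\gamma_k\colon I=\{(x,[s])\in X^\circ\times\mathbb P(V): j_ks(x)=0\}\longrightarrow\mathbb P(V).$$
The closure of its image is Piene's *$k$-th dual variety* $X^{(k)}$ [P1]. The fibre over $[s]$ is the *contact locus*
$$Z_s=\{x\in X^\circ:\operatorname{mult}_xs\ge k+1\}.$$
With the convention $\dim\emptyset=-1$, the *$k$-defect* is
$$\operatorname{def}_kX=m+n-R-\dim X^{(k)},$$
and $X$ is *$k$-defective* if this number is positive. The Veronese variety $v_k(\mathbb P^n)$ is $k$-defective, since its $k$-th dual is empty.

### Previous results

For $k=1$ there are many smooth defective varieties [E]. For $k\ge2$ and smooth $k$-jet spanned $X$, the best results I know of are the following.

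* Lanteri and Mallavibarrena [LM1, LM2] proved that $v_k(\mathbb P^2)$ is the only $k$-defective surface.
* Dickenstein, Di Rocco and Piene [DDP] proved that $v_2(\mathbb P^3)$ is the only $2$-defective toric threefold. For the other toric threefolds they computed the product $\deg\gamma_2\cdot\deg X^{(2)}$.
* In any dimension, $X$ is not $k$-defective if it is generically $(k+1)$-jet spanned, and $\gamma_k$ is birational onto its image if $X$ is $(k+1)$-jet ample [LM1], [DDP, Prop. 2.5].
* Di Rocco, Jabbusch and Lundman [DJL] proved that the Gauss map of order $k$ is finite unless $X=v_k(\mathbb P^n)$, and that it is then birational if $X$ is toric. This also holds for $k=1$, and it does not control the defect.

Later work treats self-duality [DP] and higher polar degrees [P2, DRS]. To my knowledge, the classification remained open in every dimension $n\ge3$, apart from the case in [DDP].

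### New results

**Theorem A.** *Let $k\ge2$, and let $X$ be generically $k$-jet spanned.*

1. *If $X^{(k)}\ne\emptyset$ and $[s]\in X^{(k)}$ is general, then $Z_s$ contains no complete curve.*
2. *If $X$ is not $v_k(\mathbb P^n)$, then $\operatorname{def}_kX\le\dim\Sigma+1$.*
3. *A smooth $k$-jet spanned variety is $k$-defective if and only if it is $v_k(\mathbb P^n)$.*

Part (3) removes all three restrictions from the classification in [DDP]: $n=3$, $k=2$, and $X$ toric. Parts (1) and (2) also allow singularities and inflection points.

We also extend and sharpen the degree statement of [DDP]. A lattice polytope is *$k$-regular* if all its edges have lattice length at least $k$. For a smooth polytope $P$, let $X_P$ be the toric variety embedded by all lattice points of $P$. It is $k$-jet spanned exactly when $P$ is $k$-regular [DR].

Write $\Delta_n$ for the unimodular simplex and $\cong$ for lattice equivalence. Put $\delta_k(P)=\deg X_P^{(k)}$, with $\delta_k(k\Delta_n)=0$. For a vertex $v$ with primitive edge vectors $u_{v,1},\dots,u_{v,n}$, put
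$$S_v=\Big\{v+\sum_i\alpha_iu_{v,i}:\ \alpha\in\mathbb N^n,\ |\alpha|\le k\Big\}.$$
Define integers $g_i$ by
$$g(t)=\sum_ig_it^i=\prod_{j=1}^k(1+jt)^{\binom{n-1+k-j}{n-1}}.$$

**Theorem B.** *Let $n,k\ge2$, and let $P\subset\mathbb R^n$ be a smooth $k$-regular lattice polytope of dimension $n$.*

1. *If $P\not\cong k\Delta_n$, then $X_P^{(k)}$ has codimension $R-n$, the map $\gamma_k$ is birational onto it, and*
$$\delta_k(P)=(-1)^n\sum_{v}\frac{e_n\big(\langle a,\xi\rangle:a\in S_v\big)}{\prod_{i=1}^n\langle u_{v,i},\xi\rangle}.$$
*Here $v$ runs over the vertices, $e_n$ is the $n$-th elementary symmetric function, and $\xi$ is any vector orthogonal to no edge.*
2. *If $P'\subsetneq P$ is also smooth, $k$-regular and $n$-dimensional, then $\delta_k(P')<\delta_k(P)$.*
3. *If $P$ is not a simplex, then*
$$\delta_k(P)\ge k(R-n+1)\,g_{n-1}-2n\,g_n,$$
*with equality if and only if $P\cong k\Delta_1\times k\Delta_{n-1}$. For $k=2$ the bound is $n(n-1)(n^2+2n+2)$.*

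The birationality in (1) follows from a criterion that also applies to non-toric varieties (Proposition 3). I do not claim birationality for every $k$-jet spanned variety.

Like Ein [E] in the case $k=1$, we study the normal bundle $N$ of a contact locus. The new ingredient is that, on a complete curve, $N$ must equal the positive part of the Harder–Narasimhan filtration of $\operatorname{Sym}^k\Omega_X\otimes L$. This leads to a numerical contradiction.

## 2. Contact loci

The bundle $J$ has a filtration with quotients $\operatorname{Sym}^j\Omega_X\otimes L$ for $0\le j\le k$. Its smallest nonzero term is
$$G=\operatorname{Sym}^k\Omega_X\otimes L\subset J.$$
Taking determinants gives
$$\det J\cong\omega_X^{\otimes B}\otimes L^{\otimes R},\qquad B=\binom{n+k}{n+1},\qquad kR=(n+1)B.\tag{1}$$

If $j_ks(x)=0$, let $F_x\in\operatorname{Sym}^{k+1}\Omega_{X,x}\otimes L_x$ be the term of degree $k+1$ in the Taylor expansion of $s$ at $x$. We view it as a form on $T_xX$ and put
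$$\partial F_x=\{\partial_vF_x:v\in T_xX\}\subset G_x.$$

**Lemma 1.** *Suppose $X^{(k)}\neq\emptyset$. Let $[s]\in X^{(k)}$ be general, and let $\mathbb T\subset V$ be the tangent space at $s$ to the cone over $X^{(k)}$. Then $Z_s$ is nonempty and smooth of pure dimension $\operatorname{def}_kX\le n-1$. For every $x\in Z_s$,*
$$T_xZ_s=\{v\in T_xX:\partial_vF_x=0\},\qquad \mathbb T=\{t\in V:j_kt(x)\in\partial F_x\}.$$

*Proof.* The variety $\hat I=\{(x,s)\in X^\circ\times V:j_ks(x)=0\}$ is a vector bundle over $X^\circ$. It is therefore smooth and irreducible, of dimension $m+1+n-R$.

In local coordinates its equations are $\partial^\alpha s(x)=0$ for $|\alpha|\le k$. Differentiating them gives
$$T_{(x,s)}\hat I=\{(v,t)\in T_xX\oplus V:\ j_kt(x)+\partial_vF_x=0\}.$$
By generic smoothness, the map from $\hat I$ to the cone over $X^{(k)}$ is smooth along the whole fibre over a general $s$. At each point of this fibre, its differential $(v,t)\mapsto t$ has kernel $T_xZ_s$ and image $\mathbb T$. Finally, $\dim Z_s<n$ because $s\neq0$. ∎

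## 3. Proof of Theorem A(1)

Suppose that a connected component $Z$ of $Z_s$ contains an irreducible complete curve, with normalization $C$. Put $d=\dim Z\ge1$ and $r=n-d\ge1$. All bundles in this section are pulled back to $C$, and all degrees are computed on $C$.

The forms $F_x$ give a section $F$ of $\operatorname{Sym}^{k+1}\Omega_X\otimes L$, which is nonzero because $r\geq1$. By Lemma 1, the map $v\mapsto\partial_vF$ identifies the normal bundle $N=T_X/T_Z$ with a subbundle of $G$ of rank $r$. The same lemma shows that $j_k$ induces an isomorphism $(V/\mathbb T)\otimes\mathcal O_C\to J/N$. Thus
$$N\subset G\subset J,\qquad J/N\text{ is trivial}.\tag{2}$$

Let $\mu_1\ge\dots\ge\mu_n$ be the slopes of the Harder–Narasimhan filtration of $\Omega_X$, each repeated according to the rank of its graded piece. Put
$$h=\frac{\deg L}{k}>0,\qquad \nu_i=\mu_i+h.$$
By (1) and (2),
$$\deg N=\deg J=B(h+\nu_1+\dots+\nu_n).\tag{3}$$

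In any fibre of $\Omega_X$, choose a basis $z_1,\dots,z_n$ adapted to the filtration, with $z_i$ corresponding to $\mu_i$. Give the monomial $z^\alpha$ the *weight* $\sum\alpha_i\nu_i$.

In characteristic zero, tensor products and symmetric powers of semistable bundles on a curve are semistable [L, §6.4]. So the Harder–Narasimhan filtration of a symmetric power of $\Omega_X$ is its filtration by weight. In particular, the slopes of $G$ are the weights of the monomials of degree $k$.

Let $G^+\subset G$ be the part of positive slope. Its fibres are spanned by the monomials of positive weight, and every subbundle of $G/G^+$ has degree at most $0$.

**Step 1: $0\neq G^+\subset N$.**

The largest slope of $\operatorname{Sym}^{k+1}\Omega_X\otimes L$ is $(k+1)\nu_1-h$. This is nonnegative because $F\ne0$. Hence $\nu_1>0$ and $G^+\ne0$.

A bundle with only positive slopes has no nonzero map to a trivial bundle. So (2) gives $G^+\subset N$.

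The bundle $J/G^+$ is globally generated, so $\deg J\ge\deg G^+>0$. By (3),
$$h+\nu_1+\dots+\nu_n>0.\tag{4}$$

**Step 2: $G^+=N$.**

Let $p$ be the number of indices $i$ with $\nu_i>0$. Let $q$ be the number of indices with $(k-1)\nu_1+\nu_i>0$. Then $1\le p\le q$. The monomials
$$z_1^{k-1}z_i\quad(1\le i\le q),\qquad z_i^k\quad(2\le i\le p)$$
have positive weight, and they are distinct because $k\ge2$. Therefore
$$\operatorname{rk}G^+\ge p+q-1.\tag{5}$$

We have $\nu_i\le\nu_1$ for $i\le p$, $\nu_i\le0$ for $p<i\le q$, and $\nu_i\le-(k-1)\nu_1\le-\nu_1$ for $i>q$. Hence
$$\nu_1+\dots+\nu_n\le(p+q-n)\nu_1.\tag{6}$$

Suppose that $G^+\neq N$. Then $N/G^+$ is a nonzero subbundle of $G/G^+$, so its degree is at most $0$. It is also a quotient of $T_X$, whose smallest slope is $-\mu_1=h-\nu_1$. Thus $h\le\nu_1$.

Now (4) and (6) give $0<(1+p+q-n)\nu_1$, so $p+q\ge n$. By (5), $\operatorname{rk}G^+\ge n-1\ge\operatorname{rk}N$. This contradicts $G^+\subsetneq N$.

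**Step 3: the slopes of $N$.**

A monomial of degree $k$ that involves some $z_i$ with $i>q$ has weight at most $(k-1)\nu_1+\nu_i\le0$. So the fibre of $G^+$ consists of forms in $z_1,\dots,z_q$. It contains $z_1^{k-1}z_i$ for all $i\le q$. It follows that $\partial_v$ annihilates this fibre exactly when $z_1(v)=\dots=z_q(v)=0$.

By Step 2, this fibre is $\partial F_x$. The operator $\partial_v$ annihilates $\partial F_x$ exactly when all first derivatives of $\partial_vF_x$ vanish. This means that $\partial_vF_x=0$, that is, $v\in T_xZ$.

Comparing the two descriptions gives $q=r$. It also shows that $N^*\subset\Omega_X$ is the term of the Harder–Narasimhan filtration with slopes $\mu_1,\dots,\mu_r$. Note that $\mu_r>\mu_{r+1}$ by the definition of $q$. Since $G^+$ has rank $r$, the monomials $z_1^{k-1}z_i$ with $i\le r$ are all the monomials of degree $k$ and positive weight.

Put
$$\theta=(k-1)\nu_1>0,\qquad\sigma=\nu_1+\dots+\nu_r,\qquad\sigma'=\nu_{r+1}+\dots+\nu_n.$$
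Then $\sigma'\le-d\theta$ and $\deg\Omega_Z=\sigma'-dh$. Computing $\deg N$ from $N^*$ and from $G^+$ gives
$$\deg N=rh-\sigma=r\theta+\sigma.\tag{7}$$

**Step 4: the case $d\ge2$.**

The jet bundle $J_k(L|_Z)$ of the smooth variety $Z$ is a quotient of $J$, so it is globally generated. Formula (1), applied to $Z$, gives $(d+1)h+\deg\Omega_Z\ge0$. This says that
$$h+\sigma'\ge0.$$
Consequently $h\ge d\theta\ge2\theta$. By (7), $2\sigma=r(h-\theta)\ge r\theta>0$, and so
$$\deg N=r\theta+\sigma\le3\sigma.$$
On the other hand, (3) gives
$$\deg N=B(\sigma+h+\sigma')\ge B\sigma.$$
This is impossible, since $\sigma>0$ and $B\ge n+2>3$.

**Step 5: the case $d=1$.**

Here $Z=C$ and $\mu_n=\deg\Omega_Z=\sigma'-h<0$. Therefore $C\cong\mathbb P^1$ and $\mu_n=-2$.

Bundles on $\mathbb P^1$ split, so all $\mu_i$ are integers and $N=\bigoplus_{i<n}\mathcal O(-\mu_i)$. For $i<n$ we have $\mu_i>\mu_n=-2$ by Step 3, and $\mu_i<0$ because $N=G^+$. Thus $\mu_i=-1$ for all $i<n$.

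Hence $\deg N=n-1$ and $\deg\Omega_X=-(n+1)$. By (1) and (2),
$$n-1=R\deg L-(n+1)B=R(\deg L-k).$$
This is impossible, since $0<n-1<R$. ∎

## 4. Proof of Theorem A(2) and (3)

**The case $m+1>R$.** Here $X^{(k)}\neq\emptyset$. Let $Z$ be a component of a general contact locus, of dimension $d=\operatorname{def}_kX$. Its closure in $X$ satisfies $\overline Z\setminus Z\subset\Sigma$.

If $d\ge\dim\Sigma+2$, then $d-1$ general hyperplanes cut $\overline Z$ in a complete curve that misses $\Sigma$. This curve lies in $Z$, contrary to part (1).

**The case $m+1=R$.** Here $X^{(k)}=\emptyset$ and $\operatorname{def}_kX=n$. We must show that $\dim\Sigma\le n-2$ forces $X=v_k(\mathbb P^n)$. For $\Sigma=\emptyset$ this is known; see the discussion of trivial jet bundles in [DJL]. In general we use the following theorem of Liu and Zhuang [LZ, Theorem 2].

> Let $Y$ be an $n$-dimensional complex projective variety with klt singularities and $-K_Y$ ample. If the Seshadri constant of $-K_Y$ at some smooth point is greater than $n$, then $Y\cong\mathbb P^n$.

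Let $Y$ be the normalization of $X$, and write $L$ also for its ample pullback to $Y$. The complement of $X^\circ$ in $Y$ has codimension at least $2$.

Choose a basis of $V$. By (1), the Wronskian $W=\det j_k$ is a nowhere vanishing section of $\omega^{\otimes B}\otimes L^{\otimes R}$ on $X^\circ$. Hence $BK_Y\sim-RL$ is Cartier, $W$ generates $\mathcal O_Y(BK_Y)\otimes L^{\otimes R}$, and
$$-K_Y\sim_{\mathbb Q}\frac{n+1}{k}L.$$

On a resolution $\pi\colon\widetilde Y\to Y$, the Wronskian of $\pi^*V$ is a regular section of $\omega_{\widetilde Y}^{\otimes B}\otimes\pi^*L^{\otimes R}$ that extends $W$. So local generators of $\mathcal O_Y(BK_Y)$ pull back to regular pluricanonical forms. Thus $Y$ has canonical, and hence klt, singularities.

Let $x\in X^\circ$, and let $\Gamma\subset Y$ be an irreducible curve through $x$. Choose a linear form $z$ on $T_xX$ that does not vanish identically on the reduced tangent cone of $\Gamma$. Some $s\in V$ has $k$-jet $z^k$ at $x$. This section does not vanish identically on $\Gamma$, so $L\cdot\Gamma\ge k\operatorname{mult}_x\Gamma$.

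The Seshadri constant of $-K_Y$ at $x$ is therefore at least $n+1$. Hence $Y\cong\mathbb P^n$ and $L\cong\mathcal O(k)$. Since $\dim V=R$, the linear system is complete, and $X=v_k(\mathbb P^n)$.

This proves (2). Part (3) is the case $\Sigma=\emptyset$. ∎

**Example 2.** The dependence on $\dim\Sigma$ is necessary. Let $0\le b\le n-2$, and let $X$ be the second Veronese image of a quadric in $\mathbb P^{n+1}$ with vertex $\mathbb P^b$. For $k=2$, the set $\Sigma$ is the vertex.

Near a smooth point, the quadric is the graph of a quadratic form $Q$ of rank $n-1-b$ on $\mathbb C^n$. The sections of multiplicity at least $3$ at the origin are $Q\cdot(\ell+cQ)$, with $\ell$ linear and $c$ constant. So $F=Q\ell$, and Lemma 1 gives
$$\operatorname{def}_2X=\dim(\ker Q\cap\ker\ell)=b$$
for general $\ell$. Thus for $k=2$ the bound in Theorem A(2) is within one of the optimum in this range. I do not know whether it is attained there.

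## 5. Birationality

**Proposition 3.** *Suppose $\operatorname{def}_kX=0$. Suppose also that there are a nonzero $s_0\in V$ and generators $w_1,\dots,w_l$ of the field $\mathbb C(X)$ such that $s_0f(w_1,\dots,w_l)\in V$ for every polynomial $f$ of degree at most $k$. Then $\gamma_k\colon I\to X^{(k)}$ is birational.*

*Proof.* Let $U\subset X^\circ$ be a dense open set on which $s_0$ does not vanish and $w=(w_1,\dots,w_l)$ is an embedding. The part of $I$ over $X^\circ\setminus U$ has dimension less than $\dim X^{(k)}$. So a general $Z_s$ is a finite subset of $U$, and it suffices to show that it is a single point.

Suppose that $x\ne x'$ both lie in $Z_s$. Composing $w-w(x)$ with a general linear projection gives functions $z=(z_1,\dots,z_n)$ that are local coordinates at both points, with $z(x)=0$ and $z(x')=u\ne0$. Trivialize $L$ by $s_0$, and write $F_x$ as a form $F(z)$ of degree $k+1$.

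For $v\in\mathbb C^n$, the section $t=s_0\cdot(\partial_vF)(z)$ belongs to $V$ by hypothesis. Lemma 1 at $x$ shows that $t\in\mathbb T$. Lemma 1 at $x'$ then shows that $\operatorname{mult}_{x'}t\ge k$.

So the form $\partial_vF$, of degree $k$, has multiplicity at least $k$ at $u$. Its Taylor expansion at $u$ therefore reads $\partial_vF(u+z)=\partial_vF(z)$, which gives $\partial_u\partial_vF=0$.

This holds for all $v$, so $\partial_uF=0$. By Lemma 1, $u\in T_xZ_s=0$, a contradiction. ∎

By Theorem A, the proposition applies for example to $v_k(Y)$, for every smooth nonlinear projective variety $Y$ and every $k\ge2$.

## 6. Proof of Theorem B(1) and (2)

Let $V_P$ be the span of the characters $\chi^a$ with $a\in P\cap\mathbb Z^n$. Let $x_v\in X_P$ be the fixed point of a vertex $v$. Near $x_v$ we use the coordinates $z_i=\chi^{u_{v,i}}$ and trivialize $L$ by $\chi^v$. Then $\chi^{v+\sum\alpha_iu_{v,i}}$ becomes $z^\alpha$. By $k$-regularity and convexity, $S_v\subset P$.

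### Proof of (1)

The codimension is given by Theorem A(3). Proposition 3 applies with $s_0=\chi^v$ and $w_i=z_i$, so $\gamma_k$ is birational.

For a smooth $k$-jet spanned variety that is not $k$-defective, one has $\deg\gamma_k\cdot\deg X^{(k)}=\int_Xc_n(J)$ [DDP, Prop. 2.5]. Hence
$$\delta_k(P)=\int_{X_P}c_n(J).\tag{8}$$

Give $\chi^a$ the torus weight $a$. At $x_v$, the weights of $J$ are the points of $S_v$, and the weights of the tangent space are the vectors $-u_{v,i}$. Bott's residue formula [EG] expresses $\int c_n(J)$ as a sum over the fixed points. Each term is $e_n$ of the weights of $J$, divided by the product of the tangent weights. This is the stated formula. ∎

### Coordinates at a vertex

The following applies to any smooth $k$-regular polytope $P$. Put a vertex at the origin. Let $u_1,\dots,u_n$ be its primitive edge vectors and $y_1,\dots,y_n$ the dual coordinates. Then $y_i\ge0$ on $P$.

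The $i$-th edge ends at a vertex $\ell_iu_i$ with $\ell_i\ge k$. This vertex lies on the facets $y_j=0$ for $j\ne i$, and on exactly one more facet $\Phi_i$. By smoothness, the inequality of $\Phi_i$ has the form
$$y_i+\sum_{j\ne i}a_{ij}y_j\le\ell_i,\qquad a_{ij}\in\mathbb Z,\tag{9}$$
and $u_j-a_{ij}u_i$ is a primitive edge vector at $\ell_iu_i$ for each $j\neq i$.

By $k$-regularity, $(\ell_i-ka_{ij})u_i+ku_j\in P$. Since also $ku_j\in P$, convexity gives
$$a_{ij}\le0\ \Longrightarrow\ ku_i+ku_j\in P.\tag{10}$$

### Proof of (2)

If $P'\cong k\Delta_n$, then $P\not\cong k\Delta_n$ by volume, and the claim follows from (1). So assume $P'\not\cong k\Delta_n$.

*The weak inequality.* For a vector space $U$ with $V_{P'}\subset U\subset V_P$, let $D(U)\subset\mathbb P(U)$ be the closure of the set of Laurent polynomials that have a point of multiplicity at least $k+1$ in the torus. Then $D(V_P)=X_P^{(k)}$ and $D(V_{P'})=X_{P'}^{(k)}$.

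The space $U$ generates $k$-jets on the torus. So the corresponding incidence variety is a projective bundle over the torus, and is irreducible. Its map to $D(U)$ has a nonempty finite fibre, namely over a general point of $D(V_{P'})$. Hence $D(U)$ is irreducible of codimension $R-n$ in $\mathbb P(U)$.

Let $U'\subset U$ be a hyperplane containing $V_{P'}$. At a point of the torus, the kernel of $j_k$ on $U$ is strictly larger than its kernel on $U'$. So $D(U)\not\subset\mathbb P(U')$, and by dimension $D(U')$ is a component of the hyperplane section $D(U)\cap\mathbb P(U')$. Bézout's theorem gives $\deg D(U')\le\deg D(U)$, and equality forces $D(U)\cap\mathbb P(U')=D(U')$ as sets.

Now apply this along a complete flag from $V_{P'}$ to $V_P$. We obtain $\delta_k(P')\le\delta_k(P)$, and equality forces
$$X_P^{(k)}\cap\mathbb P(V_{P'})=X_{P'}^{(k)}.\tag{11}$$

*Strictness.* Assume (11). Choose a vertex $v$ of $P$ outside $P'$, and let $\Lambda\subset V_{P'}$ be spanned by the $\chi^a$ with $a\notin S_v$. Since $v\in S_v\setminus P'$, the codimension of $\Lambda$ in $V_{P'}$ is less than $R$. In particular $\Lambda\neq0$.

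Every element of $\Lambda$ has multiplicity at least $k+1$ at $x_v\in X_P$. By (11), every element of $\Lambda$ also has a point of multiplicity at least $k+1$ on $X_{P'}$.

We now use Bertini's argument on variable multiple points [K]. By generic smoothness, such a point $x(s)\in X_{P'}$ can be chosen holomorphically for $s$ in a small ball in $\Lambda$. The map $s\mapsto x(s)$ is not constant. Otherwise $\Lambda$ would lie in the kernel of $j_k$ at one point, and this kernel has codimension $R$ in $V_{P'}$.

For $|\alpha|\le k-1$, differentiate the identity $\partial^\alpha s(x(s))=0$ in the direction $t\in\Lambda$. The derivatives of $s$ of order at most $k$ vanish at $x(s)$, so we get $\partial^\alpha t(x(s))=0$. Therefore the closed set
$$\{x\in X_{P'}:\operatorname{mult}_xt\ge k\text{ for all }t\in\Lambda\}$$
has positive dimension. It is torus invariant, so it contains the curve corresponding to some edge of $P'$.

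Use coordinates at a vertex of $P'$ in which this edge is $[0,\ell_1u_1]$. At a general point of the curve, the monomial with exponent $y$ has multiplicity $y_2+\dots+y_n$. Since $k\ge2$, we conclude:
$$\text{every lattice point of }P'\text{ with }y_2+\dots+y_n\le1\text{ lies in }S_v.\tag{12}$$

On the other hand, there is at most one lattice point $a$ such that $a$ and $a+ku_1$ both lie in $S_v$. To see this, identify $S_v$ with $\{\beta\in\mathbb N^{n+1}:|\beta|=k\}$. Then $u_1$ becomes a nonzero integer vector with coordinate sum zero, so it has a negative coordinate. The corresponding coordinate of $a$ must equal $k$, and this determines $a$.

By (12), the point $a=0$ has this property. If $\ell_1>k$, then so does $a=u_1$. If some $a_{1j}\le0$, then so does $a=u_j$, by (10) and convexity. Therefore $\ell_1=k$ and all $a_{1j}\ge1$.

Now (9) gives $P'\subset\{y\ge0,\ \sum y_i\le k\}$, and $k$-regularity gives equality. This contradicts $P'\not\cong k\Delta_n$. ∎

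## 7. Proof of Theorem B(3)

**Lemma 4.** *A smooth $k$-regular polytope $P$ that is not a simplex contains a polytope equivalent to $k\Delta_a\times k\Delta_b$, for some $a,b\ge1$ with $a+b=n$.*

*Proof.* Use coordinates at a vertex. We claim that $\Phi_i\ne\Phi_j$ implies $ku_i+ku_j\in P$. By (10), it suffices to show that $a_{ij},a_{ji}\ge1$ implies $\Phi_i=\Phi_j$.

Evaluating the inequalities (9) at $\ell_ju_j$ and $\ell_iu_i$ gives $a_{ij}\ell_j\le\ell_i$ and $a_{ji}\ell_i\le\ell_j$. If $a_{ij},a_{ji}\ge1$, both are equalities. Then $\Phi_i$ contains $\ell_ju_j$ and does not contain the origin, so $\Phi_i=\Phi_j$. This proves the claim.

If all the $\Phi_i$ coincide, then $P$ is the simplex with vertices $0,\ell_1u_1,\dots,\ell_nu_n$. So we may renumber so that $\Phi_i=\Phi_1$ exactly for $i\le a$, where $1\le a<n$. Then $P$ contains $0$, $ku_i$, $ku_j$ and $ku_i+ku_j$ for all $i\le a<j$. These are the vertices of $k\Delta_a\times k\Delta_{n-a}$. ∎

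By Lemma 4 and Theorem B(2), it remains to show that $\delta_k(k\Delta_a\times k\Delta_b)$ is smallest exactly when $\min(a,b)=1$, and to compute this value.

### Comparing products of simplices

Let $X=\mathbb P^a\times\mathbb P^b$, $H=\mathcal O(1,1)$ and $L=H^{\otimes k}$. The bundle $E=J_1(H)$ is globally generated of rank $n+1$. Both $\operatorname{Sym}^kE$ and $J_k(L)$ have filtrations with quotients $\operatorname{Sym}^j\Omega_X\otimes L$ for $0\le j\le k$. So they have the same Chern classes.

Expand in Schur polynomials in variables $t_0,\dots,t_n$:
$$\Big[\prod_{\alpha\in\mathbb N^{n+1},\ |\alpha|=k}(1+\alpha_0t_0+\dots+\alpha_nt_n)\Big]_{\text{degree }n}=\sum_{|\lambda|=n}A_\lambda s_\lambda(t_0,\dots,t_n).\tag{13}$$
Write $s_\lambda(E)$ for $s_\lambda$ evaluated at the Chern roots of $E$. By (8),
$$\delta_k(k\Delta_a\times k\Delta_b)=\sum_\lambda A_\lambda\int_Xs_\lambda(E).\tag{14}$$

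Each integral is nonnegative because $E$ is globally generated [F, Example 12.1.7]. Each $A_\lambda$ is also nonnegative, as observed by Pragacz [Pr]. Indeed, let $\mathcal Q$ be the universal quotient bundle of rank $n+1$ on a large Grassmannian. The class $c_n(\operatorname{Sym}^k\mathcal Q)$ is effective, so it is a nonnegative combination of the Schubert classes $s_\lambda(\mathcal Q)$.

We compute the term $\lambda=(n-1,1)$. Let $x,y$ be the hyperplane classes of $\mathbb P^a$ and $\mathbb P^b$. Let $h_i$ be the $i$-th complete symmetric function of the Chern roots of $E$. The Euler sequences give
$$[E]=(a+1)[\mathcal O(0,1)]+(b+1)[\mathcal O(1,0)]-[\mathcal O(1,1)],$$
and so
$$\sum_ih_i=\frac{1-x-y}{(1-x)^{b+1}(1-y)^{a+1}}.$$
The coefficient of $x^iy^j$ in this series is
$$\binom{b+i}{i}\binom{a+j}{j}\Big(1-\frac{i}{b+i}-\frac{j}{a+j}\Big).$$
Therefore $h_1=bx+ay$, $h_n=0$, and
$$h_{n-1}=\frac1n\binom na\binom{n-2}{a-1}\big(x^{a-1}y^b+x^ay^{b-1}\big).$$
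Since $s_{(n-1,1)}=h_1h_{n-1}-h_n$, we obtain
$$\int_Xs_{(n-1,1)}(E)=\binom na\binom{n-2}{a-1}.\tag{15}$$
This equals $n$ if $\min(a,b)=1$, and exceeds $n$ otherwise.

Take $a=1$. Then $\int h_1^n=n(n-1)$. Also $h_1^n=\sum_\lambda f^\lambda s_\lambda$, where $f^\lambda\ge1$ is the number of standard tableaux of shape $\lambda$, and $f^{(n-1,1)}=n-1$. By (15) and nonnegativity, $\int s_\lambda(E)=0$ for all $\lambda\neq(n-1,1)$.

Put $A=A_{(n-1,1)}$. We have shown that
$$\delta_k(k\Delta_1\times k\Delta_{n-1})=nA.$$
In particular $A>0$. By (14) and (15), $\delta_k(k\Delta_a\times k\Delta_b)>nA$ whenever $a,b\ge2$.

### The value of $nA$

The monomial $t_0^n$ occurs only in $s_{(n)}$. The monomial $t_0^{n-1}t_1$ occurs only in $s_{(n)}$ and $s_{(n-1,1)}$. All these coefficients are $1$. So $A$ is the coefficient of $t_0^{n-1}t_1$ in (13) minus the coefficient of $t_0^n$.

At $(t_0,\dots,t_n)=(t,0,\dots,0)$, the product in (13) equals $g(t)$. Hence the coefficient of $t_0^n$ is $g_n$.

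By symmetry in $\alpha_1,\dots,\alpha_n$, the derivative of the product with respect to $t_1$ at the same point is
$$g(t)\sum_\alpha\frac{\alpha_1}{1+\alpha_0t}=\frac{g(t)}n\sum_\alpha\frac{k-\alpha_0}{1+\alpha_0t}=\frac{k\big(Rg(t)-tg'(t)\big)-g'(t)}n.$$
Its coefficient of $t^{n-1}$ is $\frac kn(R-n+1)g_{n-1}-g_n$. Therefore
$$nA=k(R-n+1)g_{n-1}-2ng_n.$$

For $k=2$ we have $g(t)=(1+t)^n(1+2t)$, so $g_{n-1}=n^2$ and $g_n=2n+1$. This gives $nA=n(n-1)(n^2+2n+2)$. ∎

For $n=3$ and $k=2$ the minimum is $102$. This agrees with the value for $(\mathbb P^1\times\mathbb P^2,\mathcal O(2,2))$ given by [DDP, Example 2.7].
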